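\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\ol{\overline}
\def\ddb{i\partial\overline\partial}
\def\w{\wedge}
\def\M{\mathcal M}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\GK{\mathcal{GK}}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\DF{\mathrm{DF}}
\def\osc{\operatorname{osc}}
\def\e{\varepsilon}
\def\av#1{\langle #1\rangle}

\title{Constant generalized scalar curvature\\ and Poisson K-semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

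\begin{abstract}
The scalar curvature of a generalized K\"ahler structure of symplectic type is a moment map, so its constancy should impose a stability condition on the underlying holomorphic Poisson manifold. We show that a structure of constant generalized scalar curvature on a compact K\"ahler manifold minimizes the Mabuchi energy in its generalized K\"ahler class, whatever the size of the Poisson tensor. We deduce that a Poisson Fano manifold is Poisson K-semistable if the classes which deform the anticanonical class contain such structures. This is the semistable part of the ``only if'' direction of the semiclassical Yau--Tian--Donaldson conjecture of Apostolov, Pym and Streets, for these classes. The same result holds for every K\"ahler class on a manifold with $h^{0,2}=0$, with respect to smooth test configurations. The main tool is a construction of approximate geodesics by the generalized K\"ahler--Ricci flow. A nodal cubic gives an obstructed Poisson surface with finite automorphism group.
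\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{{\sc Key words}: generalized K\"ahler structure, moment map, Mabuchi energy, Poisson structure, K-stability. MSC(2020) 53D18, 32Q26, 53D17, 53E30}}

\section{Introduction}
Let $X$ be a compact K\"ahler manifold and $\alpha$ a K\"ahler class. Since the scalar curvature is a moment map, one expects that $\alpha$ contains a metric of constant scalar curvature only under a stability condition. The following theorem confirms this in K\"ahler geometry.

\begin{theorem}[\cite{Do}, \cite{BB}, \cite{DR}, \cite{SD}]
A K\"ahler metric of constant scalar curvature in $\alpha$ minimizes the Mabuchi energy, and its existence implies that $(X,\alpha)$ is K-semistable.
\end{theorem}

Goto \cite{Go2} extended the moment map framework to generalized K\"ahler structures of symplectic type, and asked whether constancy of the generalized scalar curvature is related to a stability condition in noncommutative algebraic geometry. Such a structure is a symplectic form $F$ which tames the complex structure of $X$ and determines a holomorphic Poisson structure $\sigma$. We call $F$ \emph{cscGK} if its generalized scalar curvature is constant. Apostolov, Pym and Streets \cite{APS} gave the question a precise semiclassical form. They defined Poisson K-stability by allowing only those test configurations over which $\sigma$ extends. They conjectured that $(X,\sigma,\alpha)$ is Poisson K-polystable if and only if $(X,\lambda\sigma,\alpha)$ admits a cscGK structure for all small $\lambda$, and they proved the existence part when $X$ is a K\"ahler--Einstein Fano manifold.

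This paper concerns the opposite direction. The obstructions known so far come from automorphisms \cite{Go3}, \cite{ASU2}, or require toric symmetry \cite{ASU2}. Perturbation of K\"ahler geometry does not help here. Indeed $X$ itself may be K-unstable, and then a cscGK structure cannot be close to a K\"ahler metric of constant scalar curvature, however small $\lambda$ is.

Our main theorems are the following. A generalized K\"ahler class is a path component of the space $\GK_{\sigma,\alpha}$ of structures with fixed $\sigma$ and $[F]=\alpha$.

\medskip
\noindent{\sc Theorem} \ref{th:main}. \emph{On a compact K\"ahler manifold, every cscGK structure is a global minimum of the Mabuchi energy on its generalized K\"ahler class.}
\medskip

If $h^{0,2}(X)=0$ and $\lambda$ is small, the deformations of the K\"ahler metrics in $\alpha$ single out a generalized K\"ahler class $\G_\lambda\subset\GK_{\lambda\sigma,\alpha}$.

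\medskip
\noindent{\sc Theorem} \ref{th:stab}. \emph{Let $(X,\sigma)$ be a Poisson Fano manifold and $\alpha=2\pi c_1(X)$. If $\G_\lambda$ contains a cscGK structure for arbitrarily small $\lambda\ne0$, then $(X,\sigma,\alpha)$ is Poisson K-semistable. The same holds for any K\"ahler class on a manifold with $h^{0,2}=0$, with respect to test configurations with smooth total space.}
\medskip

\noindent In the Fano case the test configurations may have arbitrary normal singularities. The proof also shows that a destabilizing test configuration keeps the Calabi functional away from zero.

The K\"ahler proofs rest on Bergman kernels or on weak solutions of the homogeneous Monge--Amp\`ere equation. Neither is available here, because a generalized K\"ahler class is not a space of potentials. We use the generalized K\"ahler--Ricci flow in two ways instead. Running it on $X\times\P^1$, while repeatedly resetting the metric of $\P^1$, we deform any path into an approximate geodesic. Running it on the fibres, we obtain a time average of the Mabuchi energy which is almost convex along such paths.

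In Section 2 we describe generalized K\"ahler structures by their Poisson brackets, and in Section 3 we discuss the flow. The main theorems are stated in Section 4. Convexity is proved in Section 5, and approximate geodesics are constructed in Section 6. Section 7 contains a lower bound for the Mabuchi energy near a smooth structure, and Section 8 completes the proof of Theorem \ref{th:main}. Section 9 treats test configurations and Section 10 gives an example.

The Mabuchi $1$-form was introduced by Apostolov, Streets and Ustinovskiy \cite{ASU2}, who proved convexity along smooth geodesics when these exist. We depend on the recent long time existence theorem of Streets \cite{St2}. Several ideas come from K\"ahler geometry. Berman \cite{Be1} showed that fibrewise Ricci flow preserves positivity, extending a computation of Schumacher \cite{Sc}, and he obtained geodesics as zero temperature limits \cite{Be2}. Section 7 is modelled on the use of convexity of entropy in \cite{BB}, and the slope computation in Section 9 follows the pattern of \cite{BHJ}, \cite{DR}, \cite{SD}.

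Two parts of the ``only if'' direction remain open. We do not prove that a test configuration with vanishing Donaldson--Futaki invariant is a product. We also do not know whether $\GK_{\lambda\sigma,\alpha}$ has components other than $\G_\lambda$. Other components, and large Poisson tensors, are covered only under the hypothesis of Proposition \ref{prop:slope}.

\section{Generalized K\"ahler structures of symplectic type}
Let $X=(M,J)$ be a compact connected K\"ahler manifold of complex dimension $n\ge2$, with a fixed K\"ahler form $\omega$. A \emph{generalized K\"ahler structure} (always of symplectic type) is a symplectic form $F$ taming $J$ such that $I=-F^{-1}J^*F$ is integrable. We denote by $g$ the metric with fundamental form $F^{1,1}$. It is Hermitian for both $I$ and $J$.

For any taming symplectic form $F$, define $\xi_f$ by $\iota_{\xi_f}F=-df$, and put $\{f_1,f_2\}=\xi_{f_1}f_2$. In holomorphic coordinates we write
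$$\{\ol z^k,z^j\}=i\,h^{j\ol k},\qquad \{z^j,z^k\}=\sigma^{jk}.$$
The fields $\xi_{z^j}$ span an eigenbundle of $I$. Hence $I$ is integrable if and only if the $\sigma^{jk}$ are holomorphic. In that case $\sigma$ is a holomorphic Poisson structure. It equals the Poisson tensor of \cite{ASU2}, \cite{APS} up to a universal nonzero factor.

The Hermitian form $q(df_1,df_2)=-i\{\ol f_2,f_1\}$ has signature $(n,n)$. It is positive on $(1,0)$-forms, so $h=(h_{j\ol k})$ is a Hermitian metric, and it is negative on their orthogonal complement. Put $\eta_h=ih_{j\ol k}dz^j\w d\ol z^k$. Inverting $q$ in block form gives
\begin{equation}\label{gh}
g^{j\ol k}=h^{j\ol k}+h_{l\ol m}\sigma^{jl}\ol{\sigma^{km}},\qquad (F^n)^2=(F^{1,1})^n\,\eta_h^n .
\end{equation}
In particular $g\le h$ and $F^n\le\eta_h^n$. For a $2$-form $\rho$ we set $\Lambda\rho=n\rho\w F^{n-1}/F^n$. If $\rho$ has type $(1,1)$, this is its trace with respect to $h$. We write $\Delta=g^{j\ol k}\pa_j\pa_{\ol k}$ for the Chern Laplacian and $\av f=\int fF^n/\int F^n$ for the average of $f$.

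Let $\Phi=\log\det h$, a locally defined function. For a volume form $\mu$, let $\log\mu$ be the logarithm of its local density, so that $\Phi^\mu:=\Phi-\log\mu=\log(\eta_h^n/\mu)$ is globally defined. Put $\rho_\mu=-\ddb\log\mu$. We use the real vector fields
$$V_f=-\tfrac12J\xi_f,\qquad W_f=i\sigma^{jk}f_k\,\pa_j+\text{c.c.},\qquad v=-i(\pa_k\sigma^{jk})\,\pa_j+\text{c.c.}$$
Here $W_f$ is the Hamiltonian field of $f$ for a real Poisson structure, so $W_{f_1}f_2=-W_{f_2}f_1$. The local field $v$ is holomorphic and preserves $\sigma$. The modular fields
$$Z_\mu=v-W_{\log\mu},\qquad Z=v-W_\Phi$$
are globally defined.

For a real function $\phi$ we put $\delta_\phi F=L_{V_\phi}F$. We have $V_\phi^j=\frac12h^{j\ol k}\phi_{\ol k}+\frac12W^j_\phi$. It follows that $\iota_{V_\phi-W_\phi}F=\frac i2(\ol\pa\phi-\pa\phi)$, while $\iota_{V_\phi}F=-\frac12d\phi\circ I$. Thus
\begin{gather}
\delta_\phi F=i\pa_I\ol\pa_I\phi=\ddb\phi+L_{W_\phi}F,\label{delta}\\
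V_\psi\phi-W_\psi\phi=V_\phi\psi,\qquad V_\phi\phi=|\pa\phi|_h^2.\label{VW}
\end{gather}
We have $[W_\phi,W_\psi]=W_{W_\phi\psi}$. Since $\sigma$ is holomorphic, we also have $L_{W_\phi}\ddb\psi-L_{W_\psi}\ddb\phi=\ddb(W_\phi\psi)$. Therefore
\begin{equation}\label{comm}
L_{W_\phi}\delta_\psi F-L_{W_\psi}\delta_\phi F=\delta_{W_\phi\psi}F .
\end{equation}

A path $F_s$ in $\GK_{\sigma,\alpha}$ is \emph{Hamiltonian} if $\pa_sF=\delta_\phi F$ for a smooth function $\phi(s,x)$. Its \emph{length} is $\ell=\int\osc\phi_s\,ds$. Every function generates such a path for a short time \cite{Gu2}, and any two structures in the same generalized K\"ahler class are joined by a Hamiltonian path \cite[Proposition 2.17]{ASU2}.

Along a Hamiltonian path we write $\xi=\xi_\phi$ and
$$\nabla_s=\pa_s-V_\phi,\qquad H=\nabla_s+\tfrac i2\xi=\pa_s+i\xi^j\pa_j .$$
Since $\pa_sF=L_{V_\phi}F$, the operators $\nabla_s$, $H$ and $\ol H$ are derivations of the Poisson bracket. Moreover $\pa_s\int fF^n=\int(\nabla_sf)F^n$.

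\begin{lemma}\label{lem:var}
Along a Hamiltonian path we have
\begin{equation}\label{Hh}
H(h^{j\ol k})=\{\ol z^k,\xi^j\},\qquad
\pa_s\Phi=-h_{j\ol k}\{\ol z^k,\xi^j\}-i\xi^j\Phi_j=\Delta\phi+Z\phi .
\end{equation}
Moreover $Z=\frac12(\theta_J-\theta_I)^\sharp$, where $\theta_I,\theta_J$ are the Lee forms.
\end{lemma}
\begin{proof}
Apply $H$ to $\{\ol z^k,z^j\}$, using $H\ol z^k=0$ and $Hz^j=i\xi^j$. This gives the first two equalities. Now substitute
$$\xi^j=ih^{j\ol m}\phi_{\ol m}+\sigma^{mj}\phi_m,\qquad \{\ol z^k,f\}=ih^{l\ol k}f_l+\ol{\sigma^{kl}}f_{\ol l}.$$
We find that $\pa_s\Phi$ is a real operator in $\phi$ with no term of order zero. By (\ref{gh}) its second order part is $\Delta$. On a holomorphic $\phi$ it equals $-i(\pa_j\sigma^{kj}+\sigma^{kj}\Phi_j)\phi_k=Z\phi$. Hence the operator is $\Delta+Z$.

By (\ref{delta}) this operator annihilates $I$-pluriharmonic functions, so it is the Chern Laplacian of $(g,I)$. The two Chern Laplacians are $\frac12(\Delta_g-\theta_J^\sharp)$ and $\frac12(\Delta_g-\theta_I^\sharp)$, where $\Delta_g$ is the Riemannian Laplacian. This gives the last assertion.
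\end{proof}

\section{Generalized scalar curvature and the Ricci flow}
Put $\Psi=\log(dV_g/dV_F)=\frac12(\log\det g-\Phi)$ and $b_F=-(FJ)^{\rm skew}$. We normalize the generalized scalar curvature as
$$S=\tfrac12\big(\mathrm{Scal}_g-\tfrac1{12}|db_F|^2+2\Delta_g\Psi-|d\Psi|^2\big),\qquad \ol S=\av S.$$
By \cite[Theorem 1.1]{ASU2} this is Goto's moment map, up to normalization.

Let $\rho^B$ be the Bismut--Ricci form of $(g,J)$. The generalized K\"ahler--Ricci flow is $\pa_tF=-\rho^B$, and its $(1,1)$-part is the pluriclosed flow. The existence statement below is \cite[Theorem 1.1]{St2}. The preservation of the structure and of $\sigma$ is proved in \cite{ST2}, \cite[Section 2]{ASU1} and \cite[Corollary 1.5]{GS}.

\begin{theorem}\label{th:flow}
Let $F$ be a generalized K\"ahler structure with Poisson tensor $\sigma$ on a compact K\"ahler manifold. Suppose that $[F]-2\pi tc_1$ contains a taming form for all $t\in[0,t_0]$. Then the flow has a unique solution $F(t)$ on $[0,t_0]$ with $F(0)=F$. It consists of generalized K\"ahler structures with Poisson tensor $\sigma$.
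\end{theorem}

Thus there is one existence time for all of $\GK_{\sigma,\alpha}$. The pluriclosed flow is strictly parabolic, so solutions depend smoothly on the initial data.

\begin{proposition}\label{prop:flow}
The flow has the following properties.

\noindent{\rm(a)} Locally $\pa_tF=\delta_\Phi F-L_vF$.

\noindent{\rm(b)} A Hamiltonian path $\gamma$ flows to Hamiltonian paths $\gamma(t)$, and the Hamiltonian solves
$$\pa_t\phi=\Delta\phi=\pa_s\Phi+W_\Phi\phi-v\phi .$$

\noindent{\rm(c)} For every smooth $f(t,x)$ we have $\frac d{dt}\int fF^n=\int(\pa_tf-\Delta f-Sf)F^n$.

\noindent{\rm(d)} If $\pa_tf=\Delta f$, then $t|\pa f|_g^2\le\sup|f(0)|^2$.
\end{proposition}
\begin{proof}
(a) By \cite[Propositions 2.7, 2.8]{ASU1} we have $-\rho^B=\ddb\Phi-\frac12L_{(\theta_J-\theta_I)^\sharp}F$. Apply Lemma \ref{lem:var} and (\ref{delta}).

(b) Let $\phi$ solve the heat equation along the flow of one structure. Then
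$$\pa_t(\delta_\phi F)=\delta_{\pa_t\phi}F+L_{W_\phi}(\delta_\Phi F-L_vF).$$
The linearization of the right side of (a) in the direction $\delta_\phi F$ is
$$\delta_{\Delta\phi+Z\phi}F+L_{W_\Phi}\delta_\phi F-L_v\delta_\phi F .$$
We have $L_v\delta_\phi F=\delta_{v\phi}F+L_{W_\phi}L_vF$ and $Z\phi=v\phi+W_\phi\Phi$. By (\ref{comm}) the two expressions therefore agree, so $\delta_\phi F$ solves the linearized flow. Uniqueness for the linearized pluriclosed flow shows that it equals $\pa_sF$. The second formula for $\pa_t\phi$ is (\ref{Hh}).

(c) The field $v$ has zero divergence in the coordinates, and $Z\Phi=v\Phi$. Hence (a) and (\ref{Hh}) give $\pa_t\Phi=\Delta\Phi$. Along the pluriclosed flow $(\pa_t-\Delta)\log\det g=|T|^2$, where $T$ is the Chern torsion. Thus $(\pa_t-\Delta)\Psi=\frac12|T|^2$, which is the dilaton flow. Now (c) is the formula for the evolution of the measure $e^{-\Psi}dV_g$ in \cite[Lemma 3.2]{St1}; see also \cite[Section 2.2]{St2}.

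(d) After a time dependent diffeomorphism, $\pa_tg\ge-\mathrm{Ric}_g$ and $\pa_t-\Delta$ becomes $\pa_t-\frac12\Delta_g$ \cite{ST1}. The Bochner formula gives $(\pa_t-\Delta)|\pa f|_g^2\le0$. Apply the maximum principle to $t|\pa f|^2_g+\frac12f^2$.
\end{proof}

We will use the next identity for several flows.

\begin{lemma}\label{lem:int}
Let $\mu$ be a volume form on $X$, let $u(s,t,x)$ be smooth, and put $\psi=u+\log\mu$. Suppose that
$$\pa_sF=\delta_\phi F,\qquad \pa_tF=\delta_\psi F-L_vF,\qquad \pa_t\phi=\pa_s\psi+W_\psi\phi-v\phi .$$
Then for every smooth function $\kappa$ on $\R$,
\begin{equation}\label{int}
\pa_t\int\kappa(\phi)F^n=\int\kappa'(\phi)(\nabla_su)F^n-\int\kappa(\phi)(\Lambda\rho_\mu)F^n .
\end{equation}
\end{lemma}
\begin{proof}
We have $\pa_tF=L_{V_u-Z_\mu}F-\rho_\mu$ and $\pa_t\phi=\pa_su+(W_u-Z_\mu)\phi$. Integrate the Lie derivative by parts and use (\ref{VW}).
\end{proof}

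Since $-C\omega\le\rho_\mu\le C\omega$, and $\int(\Lambda\omega)F^n$ depends only on $[F]$, the last term in (\ref{int}) is bounded by $C\sup|\kappa(\phi)|$.

\section{The Mabuchi energy and Poisson K-stability}
The \emph{Mabuchi energy} of a Hamiltonian path $\gamma$ is
$$\M(\gamma)=-\int\av{\phi_s(S-\ol S)}\,ds .$$
The integrand is a closed $1$-form \cite{ASU2}, so $\M(\gamma)$ depends only on the homotopy class of $\gamma$ with fixed ends. Comparing Proposition \ref{prop:flow}(c) with (\ref{int}) for $u=\Phi^\mu$, we obtain
\begin{equation}\label{CT}
-\int\phi(S-\ol S)F^n=\pa_s\int\Phi^\mu F^n+\int\phi(\ol S-\Lambda\rho_\mu)F^n ,
\end{equation}
and $\ol S=2\pi n\,c_1(X)\alpha^{n-1}/\alpha^n$.

\begin{definition}
The \emph{geodesic curvature} of a Hamiltonian path is
$$c=\nabla_s\phi=\pa_s\phi-|\pa\phi|_h^2 .$$
The path is a \emph{subgeodesic} if $c\ge0$.
\end{definition}

Every path becomes a subgeodesic when a rapidly increasing function of $s$ is added to $\phi$.

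\begin{theorem}\label{th:main}
There is a universal constant $C_0$ with the following property. Let $\gamma$ be a subgeodesic in $\GK_{\sigma,\alpha}$, defined on $[0,1]$, starting at $F$ and with $0\le\phi\le B$. Then
\begin{equation}\label{subslope}
\M(\gamma)\ge-\tfrac12C_0B\,\av{|S-\ol S|}_{F}.
\end{equation}
In particular, if $F$ is cscGK, then $\M(\gamma)\ge0$ for every Hamiltonian path $\gamma$ starting at $F$.
\end{theorem}

In the cscGK case $\M$ therefore vanishes on loops. It is a function on the generalized K\"ahler class, and $F$ is a global minimum.

To define the class $\G_\lambda$ we need a local version of the deformation theorem of Goto \cite{Go1} and Gualtieri \cite{Gu2}.

\begin{lemma}\label{lem:chart}
Suppose that $h^{0,2}(X)=0$, and let $\omega\in\alpha$ be a K\"ahler form. For small $\lambda\in\C$, the elements of $\GK_{\lambda\sigma,\alpha}$ near $\omega$ are parametrized by the small real functions $f$ modulo constants. The parametrization is smooth in $(\lambda,f)$ and is equivariant under the symmetries of $(\omega,\sigma)$. At $\lambda=0$ it is $\omega+\ddb f$.
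\end{lemma}
\begin{proof}
A real form in $\alpha$ is written uniquely as $F=\omega+\ddb f+da+d\ol a$ with $a\in\ol\pa^*\Omega^{0,2}$. Let $N$ be the $(2,0)$-part of the Poisson bivector of $F$ minus $\lambda\sigma$, regarded as a $(0,2)$-form by means of $\omega$. Its linearization in $a$ at $F=\omega$ is a nonzero multiple of $\ol\pa a$. By the implicit function theorem in H\"older spaces, for small $(\lambda,f)$ there is a unique small $a$ with $\ol\pa^*N=0$. It is smooth when $f$ is, by elliptic regularity.

It remains to show that $N=0$. The Jacobi identity for $z^j,z^k,z^l$ and the fact that $\sigma$ is holomorphic Poisson give
$$\sum_{\rm cyclic}\Big(-ih^{j\ol m}\pa_{\ol m}N^{kl}+(\lambda\sigma+N)^{jm}\pa_mN^{kl}+\lambda N^{jm}\pa_m\sigma^{kl}\Big)=0 .$$
Since $h$ is close to $\omega$, it follows that $\|\ol\pa N\|_{L^2}\le\e\|N\|_{W^{1,2}}$ with $\e$ small. As $\ol\pa^*N=0$ and $h^{0,2}=0$, we get $N=0$.
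\end{proof}

Let $F_\lambda\in\GK_{\lambda\sigma,\alpha}$ be a family, continuous in the $C^\infty$ topology, such that $F_0$ is K\"ahler. We denote by $\G_\lambda$ the generalized K\"ahler class of $F_\lambda$. A segment of K\"ahler forms is covered by finitely many of the above charts. Hence any two such families define the same $\G_\lambda$ for all sufficiently small $\lambda$.

We recall the stability notion of \cite{APS}. A \emph{test configuration} of $(X,\alpha)$ is a normal compact space $\X$ with a flat $\C^*$-equivariant map to $\P^1$ and a K\"ahler class $\A$. The complement of the central fibre $\X_0$ is equivariantly identified with $X\times(\P^1\setminus0)$, and $\A$ restricts to $\alpha$ on $X$. The test configuration is \emph{Poisson} if $\sigma$ extends to a holomorphic Poisson structure $\Sigma$ on $\X$. Up to a positive factor, its Donaldson--Futaki invariant is
$$\DF(\X,\A)=K_{\Y/\P^1}\cdot\A^n+\frac n{n+1}\,\frac{c_1(X)\alpha^{n-1}}{\alpha^n}\,\A^{n+1},$$
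where $\Y\to\X$ is an equivariant resolution which is an isomorphism over the smooth locus. The triple $(X,\sigma,\alpha)$ is \emph{Poisson K-semistable} if $\DF\ge0$ for all Poisson test configurations.

\begin{theorem}\label{th:stab}
Let $(\X,\A)$ be a Poisson test configuration of $(X,\sigma,\alpha)$ with $\DF(\X,\A)<0$. Assume one of the following:

\noindent{\rm(i)} $X$ is Fano and $\alpha=2\pi c_1(X)$;

\noindent{\rm(ii)} $h^{0,2}(X)=0$ and $\X$ is smooth.

\noindent Then for every sufficiently small $\lambda$ the Mabuchi energy is unbounded below on $\G_\lambda$, and
$$\inf_{F\in\G_\lambda}\av{|S-\ol S|}_F>0 .$$
In particular $\G_\lambda$ contains no cscGK structure.
\end{theorem}

\section{Subgeodesics and convexity}
Let $(F_\tau,\phi)$ be a Hamiltonian path with parameter $\tau$. Let $\theta\in\R/4\pi\mathbb Z$ and take $w=(\tau+i\theta)/2$ as a holomorphic coordinate. Following the construction of Semmes (cf.\ \cite{ASU2}), consider the closed $2$-form
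\begin{equation}\label{total}
\F=F_\tau+d\tau\w\iota_{V_\phi}F_\tau+\tfrac12d\phi\w d\theta
\end{equation}
on the product of $X$ with the cylinder. The $\F$-orthogonal complement of the fibres is spanned by $\pa_\tau-V_\phi$ and $J(\pa_\tau-V_\phi)=\pa_\theta-\frac12\xi$. Its $(1,0)$-part is spanned by $H=\pa_w+i\xi^j\pa_j$, and on it $\F$ equals $c\,i\,dw\w d\ol w$.

Consequently, if $c>0$, then $\F$ is a generalized K\"ahler structure with Poisson tensor $\sigma$. Its function $\log\det h$ is $\Phi+\log c$, and its Chern Laplacian sends $f(\tau)$ to $f''/c$.

Conversely, let $\F$ be an $S^1$-invariant generalized K\"ahler structure with Poisson tensor $\sigma$, and let $\iota_{\pa_\theta}\F=-\frac12d\phi$. Since $\sigma(dw)=0$, the field $\xi_w$ has type $(0,1)$. Hence the orthogonal complement of the fibres is $J$-invariant, and $\F$ has the form (\ref{total}).

For an invariant function $\psi$ put $\psi_{H\ol H}=\pa\ol\pa\psi(H,\ol H)$. Restrict $\delta_\psi\F=\ddb\psi+L_{W_\psi}\F$ to the fibres, contract it with $\pa_\theta$, and evaluate it on $(H,\ol H)$. We find that $(F,\phi,c)$ varies by
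\begin{equation}\label{three}
\big(\delta_\psi F,\quad \pa_\tau\psi+W_\psi\phi,\quad \psi_{H\ol H}+W_\psi c\big).
\end{equation}
Adding a base form to $\F$ shows that this holds without any sign condition on $c$.

\begin{lemma}\label{lem:sch}
We have $\Phi_{H\ol H}\ge\Delta c+Zc$.
\end{lemma}
\begin{proof}
Since $\ol H\phi=c$ and $\ol Hz^j=0$, we have $\ol H\xi^j=\ol H\{\phi,z^j\}=\xi_c^j$. Thus $\Phi_{H\ol H}=\ol H(H\Phi)-i\xi_c^j\Phi_j$. By (\ref{Hh}) we have $H\Phi=-h_{j\ol k}\{\ol z^k,\xi^j\}$, and so
\begin{align*}
\Phi_{H\ol H}={}&\big(-h_{j\ol k}\{\ol z^k,\xi_c^j\}-i\xi_c^j\Phi_j\big)\\
&+ih_{j\ol k}\{\ol{\xi^k},\xi^j\}-(\ol Hh_{j\ol k})\{\ol z^k,\xi^j\}.
\end{align*}
The first line is $\Delta c+Zc$, by (\ref{Hh}) applied to $c$. Let $p$ be the $q$-orthogonal projection onto the $(1,0)$-forms. Using the conjugate of the first formula in (\ref{Hh}), we see that the second line is
$$-h_{j\ol k}\,q(d\xi^j,d\xi^k)+h_{j\ol k}\,q(p\,d\xi^j,p\,d\xi^k).$$
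This is nonnegative, because $q$ is negative on the kernel of $p$.
\end{proof}

We now average the Mabuchi energy along the flow. For $t>0$ within the existence time, put
$$\M_t(\gamma)=\frac1t\int_0^t\M(\gamma(t'))\,dt' .$$
This is again invariant under homotopy with fixed ends. Proposition \ref{prop:flow}(b) and (c) give $\frac d{dt}\av\phi=-\av{\phi(S-\ol S)}$. Hence
\begin{equation}\label{Mt}
t\,\M_t(\gamma)=\int\big(\av{\phi_s(t)}-\av{\phi_s(0)}\big)\,ds,\qquad |\M_t(\gamma)|\le\ell(\gamma)/t ,
\end{equation}
where the estimate follows from the maximum principle.

\begin{proposition}\label{prop:convex}
Let $\beta$ be a subgeodesic on $[0,1]$ with $\int_0^1\av c\,d\tau\le\e$. Then for $0<s\le1$,
$$\M_t(\beta)\ge s^{-1}\M_t(\beta|_{[0,s]})-\e/t .$$
\end{proposition}
\begin{proof}
Flow every structure of the path. By Proposition \ref{prop:flow}, (\ref{three}) and Lemma \ref{lem:sch} we have $\pa_tc=\Phi_{H\ol H}-Zc\ge\Delta c$. Hence $\beta(t)$ is a subgeodesic. Since $\pa_\tau\av\phi=\av c$, the function $\av{\phi_\tau(t)}$ is nondecreasing in $\tau$, while $\av{\phi_\tau(0)}$ varies by at most $\e$. Apply (\ref{Mt}).
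\end{proof}

\section{Approximate geodesics}
The following proposition is our substitute for the existence of weak geodesics.

\begin{proposition}\label{prop:geod}
There is a universal constant $C_0$ with the following property. Let $\gamma$ be a subgeodesic on $[0,1]$ with Hamiltonian $0\le\phi^\gamma\le B$, where $B>0$. Let $T>0$ be within the existence time, and let $\e>0$. Then there are $t'\in[0,T]$ and Hamiltonian paths $\beta_-,\beta,\beta_+$ such that:

\noindent{\rm(1)} the concatenation $\beta_-\beta\beta_+$ is homotopic to $\gamma(t')$ with fixed ends;

\noindent{\rm(2)} $\ell(\beta_\pm)\le\e$;

\noindent{\rm(3)} $\beta$ is a subgeodesic on $[0,1]$ with $0\le\phi\le C_0B$ and $\int_0^1\av c\,d\tau\le\e$.
\end{proposition}
\begin{proof}
We work on $X\times\P^1$, with the coordinate $z=e^w$ on $\P^1$, so that $\tau=\log|z|^2$. The construction depends on a large number $K$. Constants $C$ do not depend on $K$.

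\medskip\noindent\emph{Step 1: initial data.} Fix a smooth nondecreasing function $\chi$, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. Put $y(\tau)=e^\tau/(1+e^\tau)$ and choose $C_0$ with $C_0y'>|\chi''|$. For $0\le r_0\le r_1\le1$ set $\varrho=r_0+(r_1-r_0)\chi(\tau)$ and
$$F_\tau=\gamma_{\varrho},\qquad \phi=\varrho'\phi^\gamma_\varrho+C_0By .$$
Then $c=\varrho'^2c^\gamma+\varrho''\phi^\gamma+C_0By'\ge0$, and (\ref{total}) extends to a smooth closed form $\F$ on $X\times\P^1$. By (\ref{three}),
$$\pa_{r_j}\F=\delta_{\zeta_j}\F,\qquad \zeta_0=(1-\chi)\phi^\gamma_\varrho,\qquad \zeta_1=\chi\phi^\gamma_\varrho .$$

\medskip\noindent\emph{Step 2: the flow.} Put $d=e^{-K/4}$. Choose a smooth area form $b_0(\tau)\,i\,dw\w d\ol w$ on $\P^1$ such that
$$b_0\le e^{-K}\ \text{ on }[0,1],\qquad b_0\ge e^K\ \text{ on }[-3,-d]\cup[1+d,4].$$
Let $b$ solve the K\"ahler--Ricci flow $\pa_tb=(\log b)''$ with $b(0)=b_0$. Choose $t_1>0$ so small that $b_0/2\le b\le2b_0$ on $[0,t_1]$. Extend $b$ periodically in $t$, so that it jumps back to $b_0$ at each multiple of $t_1$. We denote the area form by $b$ as well.

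We define $\F(t)$ for $t\in[0,T]$ as follows. On each period, $\F+b$ evolves by the generalized K\"ahler--Ricci flow of $X\times\P^1$. At the end of a period, $b$ jumps while $\F$ is continuous. On each period the flow is $S^1$-invariant, so $\F$ keeps the form (\ref{total}), and
\begin{equation}\label{rel}
\pa_t\F=\delta_\psi\F-L_v\F,\qquad \psi=\Phi+\log(1+c/b).
\end{equation}
By (\ref{three}) and Lemma \ref{lem:sch},
$$\pa_tc\ge\Delta c+\big(\log(1+c/b)\big)_{H\ol H}.$$
The function $c/b$ and the tensor $b^{-1}H\otimes\ol H$ are smooth on $X\times\P^1$. The maximum principle for $c/b$ therefore shows that $c\ge0$ is preserved. Thus $\F+b$ is again a generalized K\"ahler structure after each jump. Its class is the sum of $\alpha-2\pi tc_1(X)$ and a K\"ahler class of $\P^1$. So Theorem \ref{th:flow} applies on every period, and $\F(t)$ is defined on $[0,T]$.

We have $\pa_t\phi=\pa_\tau\psi+W_\psi\phi-v\phi$, and the right side vanishes over the poles. Hence $\phi=0$ over $z=0$ and $\phi=C_0B$ over $z=\infty$ at all times. Since $\pa_\tau\phi\ge c\ge0$, we obtain
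\begin{equation}\label{bounds}
0\le\phi\le C_0B,\qquad \int_\R c(\tau,x)\,d\tau\le C_0B\quad\text{for every }x\in X.
\end{equation}
By Proposition \ref{prop:flow}(b), the equations $\pa_{r_j}\F=\delta_{\zeta_j}\F$ persist if $\zeta_j$ evolves by the heat equation of $\F+b$. The jumps do not affect $\zeta_j$. In particular $0\le\zeta_j\le B$. When $r_0=r_1=r$ the solution is a product, and all its fibres equal $\gamma_r(t)$.

\medskip\noindent\emph{Step 3: the ends.} On the region $|\tau+2d|\le d$ the function $\zeta_1$ vanishes initially, and $c+b\ge e^K/2$. The Laplacian of $(\tau+2d)^2$ is $2/(c+b)$. By the maximum principle,
$$\zeta_1\le Bd^{-2}\big((\tau+2d)^2+4e^{-K}t\big)$$
on this region. Thus $\zeta_1\le Ce^{-K/2}$ at $\tau=-2d$. In the same way $\zeta_0\le Ce^{-K/2}$ at $\tau=1+2d$.

At any time $t'\in[0,T]$ define three paths of fibres.
\begin{itemize}
\item The path $\beta_-$ first moves $r_1$ from $0$ to $1$ at $r_0=0$, $\tau=-2d$. It then moves $\tau$ from $-2d$ to $0$.
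\item The path $\beta$ moves $\tau$ from $0$ to $1$ at $(r_0,r_1)=(0,1)$.
\item The path $\beta_+$ first moves $\tau$ from $1$ to $1+2d$. It then moves $r_0$ from $0$ to $1$ at $r_1=1$.
\end{itemize}
The parameter domain of $(r_0,r_1,\tau)$ is convex, and the diagonal $r_0=r_1$ gives $\gamma(t')$. This proves (1). By (\ref{bounds}) we have $\ell(\beta_\pm)\le Ce^{-K/4}$, which proves (2) for large $K$.

\medskip\noindent\emph{Step 4: the volume.} Fix a volume form $\mu$ on $X$ and put $u=\Phi^\mu+\log(1+c/b)$. Since $u\ge\Phi^\mu$ and $F^n\le e^{\Phi^\mu}\mu$, the negative part of $u$ satisfies
\begin{equation}\label{neg}
u_-F^n\le\mu .
\end{equation}
Set $r_0=0$ and $U(r_1,\tau)=\int_0^T\!\int_XuF^n\,dt$. Apply Lemma \ref{lem:int} to the parameter $r_1$ and its Hamiltonian $\zeta_1$, with $\kappa(x)=x$, and integrate in $t$. We obtain $|\pa_{r_1}U|\le C$.

For $r_1=0$ the solution is a product, and its fibre does not depend on $K$. Hence $U(0,\tau)\le C+Cm(\tau)$, where $m=\int_0^T\log(1+c/b)\,dt$. We have $m'=\phi(T)-\phi(0)$, so $|m'|\le C$. Moreover $\int_{-3}^{-2}m\,d\tau\le Ce^{-K}$ by (\ref{bounds}). Thus $m\le C$ on $[-1,2]$.

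From now on $(r_0,r_1)=(0,1)$. We have shown that $U\le C$ on $[-1,2]$, so (\ref{neg}) gives
\begin{equation}\label{L1}
\int_0^T\!\!\int_X|u|F^n\,dt\le C\qquad(-1\le\tau\le2).
\end{equation}
Let $\chi_1(\tau)\ge0$ be supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Apply Lemma \ref{lem:int} to the parameter $\tau$ with $\kappa(x)=x^2/2$. Multiply by $\chi_1$, integrate in $\tau$ and $t$, and integrate by parts in $\tau$. Since $\nabla_\tau\phi=c$, we get
$$\Big|\int_0^T\!\!\int_\R\!\int_X(\chi_1c+\chi_1'\phi)\,uF^n\,d\tau\,dt\Big|\le C .$$
The term containing $\chi_1'$ is bounded by (\ref{L1}). The integral of $c\,u_-F^n$ is bounded by (\ref{neg}) and (\ref{bounds}). Therefore
$$\int_0^T\!\!\int_0^1\!\!\int_Xc\,u_+F^n\,d\tau\,dt\le C .$$
At points where $\tau\in[0,1]$ and $u\le K/2$, we have
$$cF^n\le(c+b)e^{\Phi^\mu}\mu=be^u\mu\le2e^{-K/2}\mu .$$
Splitting the domain according to whether $u\le K/2$, we conclude that
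$$\int_0^T\!\!\int_0^1\av c\,d\tau\,dt\le C/K .$$
For large $K$ there is thus a time $t'\in[0,T]$ at which (3) holds.
\end{proof}

\section{Preliminary results for the proof of the main theorem}
We have no control on the derivatives of the structures along $\beta$. So we need a lower bound for the Mabuchi energy near a smooth structure which involves only the length of the path.

\begin{lemma}\label{lem:DP}
Let $F^*$ range over a compact family of generalized K\"ahler structures with Poisson tensor $\sigma$. For every Hamiltonian path $\gamma$ starting at $F^*$ we can write
$$\M(\gamma|_{[0,s]})=\D(s)+P(s),\qquad \D\ge0,\quad P(0)=0,$$
in such a way that
\begin{equation}\label{Pprime}
\big|P'(s)+\av{\phi_s(S^*-\ol S)}_{F^*}\big|\le C\big(\sup|\phi_s|+\sup|\pa\phi_s|_{g_s}\big)\min\{1,\D(s)^{1/6}\}.
\end{equation}
The constant $C$ does not depend on the path.
\end{lemma}
\begin{proof}
Put $\eta=\eta_{h^*}$ and $\mu=\eta^n$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $h^*$ with respect to $h$. Then $\Phi^\mu=-\sum\log\lambda_j$ and $\Lambda\eta=\sum\lambda_j$. We define
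$$\D=\Big\langle\sum_j(\lambda_j-1-\log\lambda_j)\Big\rangle\ge0 .$$
By Stokes' theorem, $\pa_s\av{\Lambda\eta}=-\av{\Lambda(\iota_{V_\phi}d\eta)}$. Hence (\ref{CT}) shows that $P=\M-\D$ satisfies $P'=Q_{F_s}(\phi_s)$, where
$$Q_F(\phi)=\av{\phi(\ol S-\Lambda\rho_\mu)+\Lambda(\iota_{V_\phi}d\eta)}_F .$$
As $\D$ is minimal at $F^*$, we have $Q_{F^*}(\phi)=-\av{\phi(S^*-\ol S)}_{F^*}$ for every function $\phi$. It remains to compare $Q_F$ with $Q_{F^*}$. We normalize $\sup|\phi|+\sup|\pa\phi|_g=1$.

We begin with pointwise bounds. By (\ref{gh}) we have $|V_\phi|_h\le C$. Evaluate $d\eta$ in an $h$-unitary frame $e_j$ which diagonalizes $h^*$. The terms $d\eta(e_j,e_j,\ol e_j)$ and their conjugates vanish, and $\sigma$ is bounded for $h^*$. Hence the integrand of $Q_F$ is bounded by
\begin{equation}\label{ptw}
C\Big(1+\sum_j\lambda_j+\sum_{j\ne k}\lambda_j^{1/2}\lambda_k\Big)F^n .
\end{equation}
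The integrand of $Q_{F^*}$ is bounded by $C\big(1+(\mathrm{tr}_\omega g)^{1/2}\big)\omega^n$.

Next we have three cohomological bounds:
\begin{equation}\label{mass}
\int\sum_j\lambda_j\,F^n\le C,\qquad \int\sum_{j<k}\lambda_j\lambda_k\,F^n\le C,\qquad \int(\mathrm{tr}_\omega g)\,\omega^n\le C .
\end{equation}
They come from $\int\omega\w F^{n-1}$, $\int\omega^2\w F^{n-2}$ and $\int F\w\omega^{n-1}$ respectively. For the second one, note that $\binom n2\omega^2\w F^{n-2}/F^n$ is the second elementary symmetric function of the eigenvalues of $\omega$ with respect to $h$, up to a term $O(|\sigma|^2_\omega)$. Thus $|Q_F|+|Q_{F^*}|\le C$, and we may assume $\D\le1/8$.

Put $\delta=\D^{1/3}$. Let $E$ be the set where $|\lambda_j-1|>\delta$ for some $j$. Outside $E$ the two integrands differ by at most $C\delta\,\omega^n$, and $F^n=(1+O(\delta))F^{*n}$. On $E$ the integrand of $\D$ is at least $C^{-1}\delta^2(1+\sum\lambda_j)$. Hence
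$$\int_E\Big(1+\sum\lambda_j\Big)F^n\le C\delta .$$
Since $F$ and $F^*$ have the same total volume, it follows that $\int_E\omega^n\le C\delta$ as well. Now write $\lambda_j^{1/2}\lambda_k=(\lambda_j\lambda_k)^{1/2}\lambda_k^{1/2}$ in (\ref{ptw}). By (\ref{mass}) and the Cauchy--Schwarz inequality, each of the two integrals over $E$ is at most $C\delta^{1/2}$. This proves (\ref{Pprime}).
\end{proof}

Fix $F\in\GK_{\sigma,\alpha}$, let $F(t)$ be its flow, and put
$$k(t)=\tfrac12\max_{0\le t'\le t}\av{|S-\ol S|}_{F(t')} .$$

\begin{proposition}\label{prop:local}
Fix $t>0$ such that $2t$ is within the existence time. There is a nondecreasing function $\nu$, with $\nu(\ell)\to0$ as $\ell\to0$, which has the following property. Every piecewise smooth Hamiltonian path $\gamma$ of length at most $\ell$, starting at $F(t')$ for some $t'\in[0,t]$, satisfies
$$\M_t(\gamma)\ge-\big(k(2t)+\nu(\ell)\big)\,\ell .$$
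\end{proposition}
\begin{proof}
Put $o_s=\osc\phi_s$. Subtracting a function of $s$, we may assume $|\phi_s|\le o_s/2$. This bound is preserved by the flow. At flow time $r\in(0,t]$, Proposition \ref{prop:flow}(d) gives $|\pa\phi_s|_g\le o_sr^{-1/2}$.

Apply Lemma \ref{lem:DP} to $\gamma(r)$ with $F^*=F(t'+r)$, and denote the two functions by $\D(s,r)$ and $P(s,r)$. Then $|P(s,r)|\le C\ell r^{-1/2}$. By (\ref{Mt}), for every $s$,
$$\int_0^t\D(s,r)\,dr=t\,\M_t(\gamma|_{[0,s]})-\int_0^tP(s,r)\,dr\le C\ell .$$
Split the next integral at $r=a$ and use H\"older's inequality on $[a,t]$. We get
$$\int_0^tr^{-1/2}\min\{1,\D(s,r)^{1/6}\}\,dr\le2a^{1/2}+Ca^{-1/2}\ell^{1/6}.$$
With $a=\ell^{1/6}$, the right side is at most $C\ell^{1/12}$. Finally, use $\D\ge0$ at the end of the path and integrate (\ref{Pprime}) in $s$ and $r$. We obtain
$$t\,\M_t(\gamma)\ge-\big(t\,k(2t)+C\ell^{1/12}\big)\int o_s\,ds .\qedhere$$
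\end{proof}

\section{Proof of the main theorem}
Let $\gamma$ be as in Theorem \ref{th:main}. We may assume $B>0$. Fix a small $t>0$, and let $s\in(0,1)$ and $\e>0$. Proposition \ref{prop:geod} with $T=t$ gives $t'\in[0,t]$ and paths $\beta_-,\beta,\beta_+$.

Let $\beta^s$ be the concatenation of $\beta_-$ and $\beta|_{[0,s]}$. It starts at $F(t')$ and has length at most $\ell=C_0Bs+\e$. We use in turn homotopy invariance with (\ref{Mt}), Proposition \ref{prop:convex} with (\ref{Mt}), and Proposition \ref{prop:local}. They give
\begin{align*}
\M_t(\gamma(t'))&\ge\M_t(\beta)-\frac{2\e}t\\
&\ge\frac1s\M_t(\beta^s)-\frac\e{st}-\frac{3\e}t\\
&\ge-\big(k(2t)+\nu(\ell)\big)\Big(C_0B+\frac\e s\Big)-\frac{4\e}{st}.
\end{align*}
Let $\e\to0$ and then $s\to0$. We obtain
$$\max_{0\le t'\le t}\M_t(\gamma(t'))\ge-C_0B\,k(2t).$$
The path $\gamma(t)$ is smooth in $t$. So as $t\to0$ the left side tends to $\M(\gamma)$, and $k(2t)$ tends to $\frac12\av{|S-\ol S|}_F$. This proves (\ref{subslope}).

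Every Hamiltonian path can be made a subgeodesic without changing $\M$. Hence the last assertion of Theorem \ref{th:main} follows. \qed

\section{Poisson test configurations}
Let $(\X,\A)$ be a Poisson test configuration. A \emph{generalized K\"ahler structure on} $(\X,\Sigma,\A)$ is an $S^1$-invariant generalized K\"ahler structure $\F$ on $\X\setminus\X_0$, with Poisson tensor $\Sigma$, which satisfies the following condition. We have $\F=\Omega+da$ for a K\"ahler form $\Omega\in\A$ and a $1$-form $a$, where $|a|_\Omega$, $|da|_\Omega$ and $|\Sigma|_h$ are bounded.

By Section 5 the fibres of $\F$ form a subgeodesic $F_\tau$, where $\tau=\log|z|^2$. In particular they lie in one generalized K\"ahler class, which also contains the fibre over $z=\infty$. The next proposition makes no smallness assumption on $\sigma$.

\begin{proposition}\label{prop:slope}
Suppose that $(\X,\Sigma,\A)$ carries a generalized K\"ahler structure $\F$, and let $\G$ be the class of its fibres. Let $m(\tau)$ be the Mabuchi energy of the path of fibres from $F_0$ to $F_\tau$. Then
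\begin{equation}\label{slope}
\limsup_{\tau\to-\infty}\frac{m(\tau)}{|\tau|}\le\frac{\DF(\X,\A)}{\alpha^n}.
\end{equation}
Moreover there is $C>0$, depending only on $\F$, such that
$$\DF(\X,\A)\ge-C\av{|S-\ol S|}_F\qquad\text{for all }F\in\G .$$
\end{proposition}
\begin{proof}
Let $\mathrm{pr}_*$ denote integration over the fibres. Let $f$ be an invariant function, and let $\rho$ be a closed $2$-form on $X$. The horizontal space of $\F$ is $J$-invariant, and $\iota_{\pa_\theta}\F=-\frac12d\phi$. Hence
\begin{align*}
\mathrm{pr}_*(\ddb f\w\F^n)&=\Big(\int fF^n\Big)''i\,dw\w d\ol w,\\
\mathrm{pr}_*(\rho\w\F^n)&=\Big(\int\phi(\Lambda\rho)F^n\Big)'i\,dw\w d\ol w,\\
\mathrm{pr}_*\F^{n+1}&=(n+1)\Big(\int\phi F^n\Big)'i\,dw\w d\ol w .
\end{align*}
Choose a smooth invariant metric $\nu$ on $K^{-1}_{\Y/\P^1}$, with curvature $\rho_\nu$. Away from the central fibre $\Y_0$ it is a family of volume forms on $X$. Put
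$$f=\Phi-\log\nu,\qquad m_1=\alpha^n\,m-\int fF^n .$$
Then (\ref{CT}) and the three formulas above give
$$m_1''\,i\,dw\w d\ol w=\mathrm{pr}_*\Big(-\rho_\nu\w\F^n+\frac{\ol S}{n+1}\F^{n+1}\Big).$$

The forms $a$ and $da$ are bounded on $\Y$, and $\Y_0$ has real codimension two. By Stokes' theorem we may therefore replace $\F$ by $\Omega$ in the integral of the right side. That integral equals $2\pi\DF$. The integral of the left side is $2\pi\big(m_1'(+\infty)-m_1'(-\infty)\big)$, and $m_1'(+\infty)=0$ by smoothness at $z=\infty$. Thus $m_1(\tau)=\DF\,|\tau|+o(|\tau|)$ as $\tau\to-\infty$.

Since $|\Sigma|_h$ is bounded, (\ref{gh}) gives $\eta_h^n\le CF^n$ on the fibres. Since $\F$ is bounded on $\Y$, the form $\F^n\w i\,dz\w d\ol z$ is bounded near $\Y_0$ by a smooth volume form of $\Y$. Hence $f\le C$, and (\ref{slope}) follows.

For the second assertion, note that $d\phi$ is bounded on $\Y$. So the oscillation $B_0$ of $\phi$ is finite. Given $F\in\G$ and $L>0$, define a path $\gamma_L$ on $[0,1]$ as follows.

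On $[0,\frac12]$ it is a fixed path from $F$ to $F_0$, constant near $\frac12$. We make it a subgeodesic whose Hamiltonian is constant near $\frac12$ and takes values in an interval $[0,B_1]$.

On $[\frac12,1]$ it is $F_{-Lp(s)}$. Here $p$ is convex, vanishes near $\frac12$, and satisfies $p(1)=1$ and $0\le p'\le4$. The Hamiltonian is a constant plus $Lp'(\sup\phi-\phi)$. The geodesic curvature is
$$Lp''(\sup\phi-\phi)+L^2p'^2c\ge0 .$$

Theorem \ref{th:main} now gives
$$\text{const}+m(-L)=\M(\gamma_L)\ge-\tfrac12C_0(B_1+4LB_0)\av{|S-\ol S|}_F .$$
Divide by $L$, let $L\to\infty$, and use (\ref{slope}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
Fix an $S^1$-invariant K\"ahler form $\Omega\in\A$. By Proposition \ref{prop:slope}, it suffices to construct generalized K\"ahler structures on $(\X,\lambda\Sigma,\A)$ for small $\lambda$, whose fibres over $z=\infty$ form a continuous family reducing to $\Omega|_X$ at $\lambda=0$. These fibres then lie in $\G_\lambda$.

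In case (ii), the K\"ahler manifold $\X$ is bimeromorphic to $X\times\P^1$. Thus $h^{0,2}(\X)=0$, and we apply Lemma \ref{lem:chart} on $\X$ with $f=0$.

In case (i) we use the flow construction of Hitchin \cite{Hi} and Gualtieri \cite[Section 7]{Gu1}, which says the following. Let $\mu$ be a volume form on a holomorphic Poisson manifold, and suppose that the flow $\varphi_r$ of its modular field $Z_\mu$ is complete. Then
$$\F=\int_0^1\varphi_r^*\rho_\mu\,dr$$
is a generalized K\"ahler structure with the given Poisson tensor wherever it tames $J$.

The class $\A-2\pi c_1(\Y)$ restricts to zero on $\Y\setminus\Y_0=X\times\C$. It is therefore a real combination of the components of $\Y_0$. By the $\pa\ol\pa$-lemma on $\Y$, there is an invariant volume form $\mu$ on $\Y\setminus\Y_0$ with $\rho_\mu=\Omega$. It is a smooth volume form multiplied by real powers of the norms of the defining sections of these components. Let $Z_\mu$ be its modular field for $\lambda\Sigma$. This field is tangent to the compact fibres, so it is complete.

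We claim that, in a local embedding of $\X$ near a point of $\X_0$, the field $Z_\mu$ is the restriction of a smooth ambient vector field. Write $\Omega=\ddb f$ locally. Then $Z_\mu=Z'+W_f$, where $Z'$ is the modular field of $e^f\mu$. The field $W_f$ has the required property, because $\Sigma$ is holomorphic on $\X$.

The logarithm of the density of $e^f\mu$ is pluriharmonic, so $Z'$ is holomorphic away from $\X_0$. At a general point of a component of $\X_0$, the space $\X$ is smooth, and $z$ is a power of a coordinate $x$. Thus $x$ is a Casimir function. The density of $\mu$ is a power of $|x|$ times a smooth positive function. Since $W_{\log|x|}=0$, the field $Z'$ is smooth at such a point. By normality $Z'$ extends to a holomorphic derivation of the structure sheaf. This proves the claim.

Let $g_\Omega$ be the metric of $\Omega$. The claim shows that $Z_\mu$, $L_{Z_\mu}\Omega$ and $L_{Z_\mu}g_\Omega$ have $\Omega$-norm $O(|\lambda|)$, uniformly on $\X\setminus\X_0$. Hence the maps $\varphi_r$, $0\le r\le1$, are uniformly bi-Lipschitz. We have $\F=\Omega+da$, where
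$$a=\int_0^1(1-r)\,\varphi_r^*\iota_{Z_\mu}\Omega\,dr,\qquad |a|_\Omega+|da|_\Omega=O(|\lambda|).$$
For small $\lambda$ the form $\F$ therefore tames $J$, and its Poisson bivector is uniformly close to that of $\Omega$. In particular $|\lambda\Sigma|_h$ is bounded. Thus $\F$ is the required structure.
\end{proof}

\section{A Poisson surface with finite automorphism group}
\begin{example}
Let $X$ be the blow-up of $\C P^2$ at the origin of an affine chart, with exceptional curve $E$. The Poisson structure
$$\sigma=(xy+x^3+y^3)\,\pa_x\w\pa_y$$
vanishes on a cubic with a node at the origin, so it lifts to $X$. The group of projective transformations preserving a nodal cubic is finite. Hence $(X,\sigma)$ has finite automorphism group, and the Futaki and Matsushima--Lichnerowicz obstructions of \cite{ASU2}, \cite{Go3} give no information.

Consider the test configuration of $(X,-K_X)$ associated with $E$. It has the coordinates $x'=x/z$ and $y'=y/z$, in which
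$$\sigma=\big(x'y'+z(x'^3+y'^3)\big)\,\pa_{x'}\w\pa_{y'} .$$
Thus it is a Poisson test configuration. By Fujita's formula \cite{Fu}, its Donaldson--Futaki invariant is a positive multiple of
$$1-\frac1{(-K_X)^2}\int_0^2(-K_X-tE)^2\,dt=1-\frac18\int_0^2\big(9-(1+t)^2\big)\,dt=-\frac16 .$$
By Theorem \ref{th:stab}, for all small $\lambda$ the class $\G_\lambda$ contains no cscGK structure, and the Calabi functional has a positive lower bound on it.
\end{example}

\end{document}
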